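# Bigelow's homological HOMFLY pairing is the vertex model: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bigelow proved that the $\mathfrak{sl}_{N+1}$ polynomial of a plat closure is the intersection number of a ball and a torus in a coloured configuration space. We prove this by counting the intersection points directly. Grouped by the crossings at which they lie, they either cancel or add up to a single term of the Jones–Turaev state sum.

## 1. Introduction

Fix $N\ge1$. Let $P$ be the invariant of oriented links with $P(\text{unknot})=1$ and

$$q^{(N+1)/2}P(L_-)-q^{-(N+1)/2}P(L_+)=(q^{1/2}-q^{-1/2})P(L_0).\tag{1}$$

For a braid $\beta$ on $2n$ strands with oriented plat closure $\hat\beta$, Bigelow defines

$$Q(\beta)=\frac{\rho_{\mathbf p}(\beta)}{[N+1]\,q^{m/2}}\,\langle S,\beta T\rangle,\qquad m=Nn,\qquad [N+1]=\sum_{a=0}^Nq^{a-N/2}.$$

The ingredients are recalled in §2.1.

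**Theorem** (Bigelow [B2, Theorem 11.1]). $Q(\beta)=P(\hat\beta)$.

**Previous work.** The theorem extends the case $N=1$ in [B1] and is related to work of Lawrence [L]. To my knowledge, the only proof for $N\ge2$ is Bigelow's [B2, §§5–11]. It finds a basis of the locally finite homology of the configuration space, constructs a dual basis of "barcodes", and proves a partial barcode identity. It then checks the skein relation and invariance under three kinds of plat moves. Finally it invokes an oriented version of Birman's stable equivalence theorem [Bi].

For $N=1$, Droz and Wagner [DW] gave another proof, matching the intersection points of a rectangular diagram with enhanced Kauffman states. Theirs is the closest precedent for our approach. Related configuration space models appear in [ALR], [AL] and [BM].

**What is new.** We show that, for every $N$ and every $\beta$, the pairing equals the vertex state sum of a diagram of $\hat\beta$, state by state (Proposition 1). The proof consists of a four-line table and one winding number computation. It computes no homology group and uses no plat moves.

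That this state sum gives $P$ is classical (Proposition 2), and we include a short proof. From [B2] we take only definitions. Besides elementary plane topology, the outside inputs are Reidemeister's theorem and the isotopy invariance of intersection numbers with local coefficients.

## 2. Definitions

As in [B2], $q$ is a transcendental complex number of modulus one. Fix a value of $\log q$ compatible with $q^{1/2}$, so that $q^r$ is defined for real $r$. **Angles are measured in full turns.** A positive braid crossing is a counterclockwise half turn.

### 2.1 The pairing

Place punctures $p_1<\dots<p_{2n}$ on the real axis in the unit disc $\mathbb D$, coloured alternately $0,N+1,0,N+1,\dots$. Let $I_j=[p_{2j-1},p_{2j}]$, directed to the right, and let $I=\bigcup_jI_j$.

The braid $\beta$ is required to preserve colours. Represent it by a smooth isotopy $\beta_u$ of $\mathbb D$, fixed on the boundary, from $\beta_0=\mathrm{id}$ to a diffeomorphism $\beta_1$, also written $\beta$. The link $\hat\beta\subset\mathbb D\times[0,1]$ consists of the tracks of the punctures together with $I\times\{0,1\}$. Strands of colour $0$ are oriented by increasing $u$. (Reading braid words in the opposite order only reverses the orientation of the whole link, which does not change $P$.)

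Let $C$ be the space of configurations of $m$ *mobile points* in $\mathbb D$, with $n$ indistinguishable points of each colour $1,\dots,N$. Two points, mobile or puncture, may not coincide if their colours differ by at most one.

The characters $\rho_{\mathbf m}$ and $\rho_{\mathbf p}$ are products over braid crossings. The factors for positive crossings are as follows, and negative crossings give the inverses.

- For a loop in $C$, drawn together with the stationary punctures, $\rho_{\mathbf m}$ has the factor $-q^{-1}$ for equal colours, $q^{1/2}$ for consecutive colours, and $1$ otherwise.
- For the braid $\beta$, $\rho_{\mathbf p}$ has the factor $q^{N/2}$ for equal colours and $q^{-(N+1)/2}$ for different colours.

**The ball.** $S\subset C$ consists of the configurations in which each $I_j$ contains mobile points of colours $1,\dots,N$, in that order from left to right.

**The torus.** $T=T_1\times\dots\times T_n$, where the $T_j$ are built in disjoint neighbourhoods of the $I_j$.

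Take figures of eight $\gamma_1,\dots,\gamma_N$ with double points $e_1<\dots<e_N$ inside $I_j$. Starting at $e_i$, the curve $\gamma_i$ traverses a left lobe $A_i$ counterclockwise around $p_{2j-1}$, and then a right lobe $B_i$ clockwise around $p_{2j}$. The left lobes are nested with $A_1$ innermost. The right lobes are nested with $B_N$ innermost. Each lobe is symmetric in the real axis and meets each vertical line at most twice. Let $X_j$ be the closed region enclosed by both $A_N$ and $B_1$.

The product $\gamma_1\times\dots\times\gamma_N$, with colour $i$ on $\gamma_i$, has forbidden collisions on the squares $B_i\times A_{i+1}$. Bigelow defines $T_j$ by refilling these squares [B2, §3]. We use only the following part of that definition.

> **(T)** $T_j$ agrees with the product on the coordinate circles through the starting point and on the cubes $A_1\times\dots\times A_k\times B_{k+1}\times\dots\times B_N$, for $0\le k\le N$. Everywhere else it has a mobile point in $X_j$.

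The $i$th coordinate circle winds once counterclockwise around a point of colour $i-1$ and once clockwise around a point of colour $i+1$. Its monodromy is $q\cdot q^{-1}$, so $\rho_{\mathbf m}$ is trivial on $T$.

**The intersection number.** The starting configuration $\mathbf e$ of $T$, formed by all the double points, also lies in $S$. Let $\zeta$ be a path without crossings to $\mathbf e$ from a base configuration on the lower half of $\partial\mathbb D$. (Bigelow bases $T$ on the lower halves of the right lobes. Sliding that point forward to $\mathbf e$ creates no crossings.)

For a transverse intersection point $\mathbf y\in S\cap\beta T$, let $\xi_{\mathbf y}$ be the loop that follows $\beta\zeta$, goes in $\beta T$ to $\mathbf y$, goes in $S$ to $\mathbf e$, and returns along $\zeta$. Then

$$\langle S,\beta T\rangle=\sum_{\mathbf y}\epsilon_{\mathbf y}\,\rho_{\mathbf m}(\xi_{\mathbf y}).$$

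The intersection sign $\epsilon_{\mathbf y}$ follows the convention of [B2, §4.1]. It is the product of the planar intersection signs at the mobile points (interval first, figure of eight second), times the sign $\operatorname{sgn}\xi_{\mathbf y}$ of the permutation induced by $\xi_{\mathbf y}$. The pairing is unchanged by isotopies of $\beta$ or $T$ that fix the punctures.

### 2.2 The state sum

Let $D$ be an oriented link diagram. Write $\varepsilon$ for the sign of a crossing, $w$ for writhe, and $\operatorname{rot}$ for the total turning of the tangent.

A *state* labels the edges of $D$ by $0,\dots,N$ so that at each crossing one of the following holds.

- Both strands keep their labels.
- For some $a<b$, the over strand changes from $a$ to $b$ and the under strand changes from $b$ to $a$. We call such a crossing a *switch*.

The edges labelled $a$ form an oriented diagram $D_a$. It has corners at switches, which we round off when computing $\operatorname{rot}$. For a state $s$, put

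$$g(s)=\frac{N+1}2\,w(D)+\sum_{a=0}^N\Big(\big(a-\tfrac N2\big)\operatorname{rot}D_a-\tfrac12w(D_a)\Big),$$

and define

$$Z(D)=\sum_s\,q^{g(s)}\prod_{\text{switches}}\big(q^{-\varepsilon/2}-q^{\varepsilon/2}\big).$$

This is the vertex model of Jones [Jo] and Turaev [Tu]; see also Jaeger [Ja].

### 2.3 The bridge diagram

Isotope $\beta$ so that $I\cap\beta^{-1}(I)$ is finite, and call its points *sites*. Arrange further that $\beta(z)=\lambda z+\mu$ near each site, with $\lambda=-1$ at the punctures and $\lambda=\pm\sqrt{-1}$ at the other sites.

The *bridge diagram* of $\beta$ has over arcs $I_j$ and under arcs $\beta(I_j)$, the latter traversed backwards. It is a diagram of $\hat\beta$: straighten the strands by $(z,u)\mapsto(\beta\beta_u^{-1}z,u)$ and view from large $u$.

This diagram is smooth at the punctures. The other sites correspond under $\beta$ to its crossings, and we call them crossings too. At a crossing of sign $\varepsilon$ we have $\lambda=-\varepsilon\sqrt{-1}$.

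The theorem follows at once from the next two statements.

**Proposition 1.** *If $D$ is the bridge diagram of $\beta$, then $\rho_{\mathbf p}(\beta)\,q^{-m/2}\langle S,\beta T\rangle=Z(D)$.*

**Proposition 2** (Jones, Turaev). *If $D$ is a diagram of $L$, then $Z(D)=[N+1]\,P(L)$.*

## 3. Proof of Proposition 1

### Step 1. The characters as angles

Define a symmetric matrix $\kappa$, indexed by colours, by the quadratic form

$$\sum_{c,c'=0}^{N+1}\kappa(c,c')\,Y_cY_{c'}=(N+1)(Y_{N+1}-Y_0)^2-\sum_{a=0}^N(Y_{a+1}-Y_a)^2.\tag{2}$$

Its entries are $1$ for consecutive colours, $-2$ for equal mobile colours, $N$ for equal puncture colours, $-(N+1)$ for different puncture colours, and $0$ otherwise. For coloured points $z,z'$ we write $\kappa(z,z')$ for the corresponding entry.

Consider a motion of the mobile points and the punctures in which no pair with $\kappa\ne0$ collides. Put

$$W=\sum_{\{z,z'\}}\kappa(z,z')\cdot(\text{total turning of }z-z').$$

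This is additive and homotopy invariant. A crossing is a half turn, so

$$\rho_{\mathbf m}(\xi)=\operatorname{sgn}(\xi)\,q^{W(\xi)},\qquad\rho_{\mathbf p}(\beta)=q^{W(\beta)}.$$

In $W(\beta)$ the punctures follow $\beta_u$ while the mobile points rest at the base configuration on $\partial\mathbb D$, where they contribute zero in total.

For $z\ne z'$, let $\omega(z,z')$ be the total turning of $\beta_u(z)-\beta_u(z')$ over $0\le u\le1$. This is the angle function used in [GG]. It is symmetric and continuous, and it is an argument of $(\beta z-\beta z')/(z-z')$.

As in Hopf's proof of the Umlaufsatz, $\omega$ extends continuously to $I\times I$. Then $\theta(t)=\omega(t,t)$ is a continuous argument of the tangent vector of $\beta|_I$. For distinct $z,z'\in\mathbb D$ near a site $t$, the difference quotient is the constant $\lambda$, so $\omega(z,z')=\theta(t)$.

Now let $\mathbf z\in T\cap\beta^{-1}S$ and $\mathbf y=\beta\mathbf z$. Choose a path $\eta$ in $T$ from $\mathbf e$ to $\mathbf z$. Applying $\beta_u$ to the path $\zeta\eta$ and to the punctures gives a homotopy, from which

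$$W(\beta)+W(\beta\circ(\zeta\eta))=W(\zeta\eta)+E(\mathbf z),\qquad E(\mathbf z):=\sum_{\{z,z'\}}\kappa(z,z')\,\omega(z,z').$$

The sum includes the punctures. Paths in $S$ have $W=0$, so $W(\xi_{\mathbf y})=W(\beta\circ(\zeta\eta))-W(\zeta)$. The permutation signs in $\epsilon_{\mathbf y}$ and $\rho_{\mathbf m}(\xi_{\mathbf y})$ cancel, and we obtain

$$\rho_{\mathbf p}(\beta)\,\epsilon_{\mathbf y}\,\rho_{\mathbf m}(\xi_{\mathbf y})=q^{W(\eta)+E(\mathbf z)}\prod_{z\text{ mobile}}\operatorname{sign}(z).\tag{3}$$

Here $\operatorname{sign}(z)$ is the planar intersection sign of $\beta^{-1}(I)$ with the figure of eight at $z$.

### Step 2. Grouping the intersection points

Squeeze $T$ by an isotopy that fixes the punctures and has the form $(x,y)\mapsto(f(x),\delta y)$ near the figures of eight. Choose it so that the left lobes of $T_j$ lie within $O(\delta)$ of $I_j$ and the right lobes lie within $O(\delta)$ of $p_{2j}$. The pairing does not depend on $\delta$, and we will let $\delta\to0$.

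Near $I_j$, the set $\beta^{-1}(I)$ consists of:

- the horizontal continuations of $I_j$ beyond its two ends, both directed to the left;
- a vertical segment through each crossing, directed up if $\varepsilon=1$ and down if $\varepsilon=-1$.

In particular it misses $X_j$. By (T), every $\mathbf z\in T\cap\beta^{-1}S$ lies in a product of the listed cubes, where the intersection is transverse.

Let $z_{j,i}$ be the point of $\mathbf z$ of colour $i$ on $T_j$, and let $t_{j,i}\in I_j$ be the site near it. Put $z_{j,0}=t_{j,0}=p_{2j-1}$ and $z_{j,N+1}=t_{j,N+1}=p_{2j}$. If the site of a mobile point is a puncture, it has one possible position: the left tip of $A_i$ or the right tip of $B_i$, according to the puncture. If the site is a crossing, it has two: the top and the bottom of $A_i$.

The condition $\beta\mathbf z\in S$ splits into two parts.

1. Each over arc contains exactly one point $\beta(t_{j,i})$ of each colour $i$, and their positions weakly increase with the colour.
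2. Mobile points at a common site occur along $\beta^{-1}(I)$ in increasing order of colour.

By condition 1, the colours at any site are consecutive, counting the colour of the site itself if it is a puncture. At punctures, condition 2 is automatic from the nesting of the lobes. At a crossing, $\beta^{-1}(I)$ meets the lobes in the order $A_N,\dots,A_1,A_1,\dots,A_N$. So condition 2 says exactly this: if $t_{j,i-1}=t_{j,i}$ is a crossing, then $z_{j,i}$ lies on the *exit side*, meaning the top for $\varepsilon=1$ and the bottom for $\varepsilon=-1$.

Thus, once an array $\mathbf t=(t_{j,i})$ satisfying condition 1 is fixed, the positions of the mobile points are chosen independently. Moreover $E(\mathbf z)\to E(\mathbf t)$ as $\delta\to0$, by the properties of $\omega$.

To compute $W(\eta)$, take $\eta$ within the cubes, so that each point runs counterclockwise along its lobe from $e_i$. Call $z_{j,i-1}$ the *inner neighbour* of $z_{j,i}$ if $z_{j,i}\in A_i$, and call $z_{j,i+1}$ its inner neighbour if $z_{j,i}\in B_i$. Let $\phi(z)$ be the limit of the turning of $z$ about its inner neighbour.

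Every other pair with $\kappa\ne0$ starts horizontal, keeps its left-to-right order, and ends nearly horizontal. This includes pairs from different tori and the pair $z_{j,k},z_{j,k+1}$ in the $k$th cube. Hence $W(\eta)\to\sum_z\phi(z)$.

To read off $\phi(z)$ on a left lobe, move the inner neighbour first. It stays to the left of $e_i$. Then move $z$ around it. The angle is $\frac14$ when $z$ is directly above the neighbour and $\frac34$ when $z$ is directly below. Horizontal positions before, between and after these give $0$, $\frac12$ and $1$. On a right lobe, $z$ likewise makes half a turn to reach the right tip.

For the signs, note that $\gamma_i$ points down at both tips, left on top of $A_i$, and right on the bottom. We get the following table for $z=z_{j,i}$.

| Site $t_{j,i}$ | Allowed positions, with $(\operatorname{sign},\phi)$ | $\sum\operatorname{sign}\cdot q^{\phi-1/2}$ |
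|---|---|---|
| puncture | tip $(1,\frac12)$ | $1$ |
| crossing, $t_{j,i-1}<t_{j,i}$ | top $(\varepsilon,0)$, bottom $(-\varepsilon,1)$ | $q^{-\varepsilon/2}-q^{\varepsilon/2}$ |
| crossing, $t_{j,i-1}=t_{j,i}$ | exit side $(1,\frac12-\frac\varepsilon4)$ | $q^{-\varepsilon/4}$ |
| crossing, $t_{j,i-1}>t_{j,i}$ | top $(\varepsilon,\frac12)$, bottom $(-\varepsilon,\frac12)$ | $0$ |

By (3), the array $\mathbf t$ contributes to $\rho_{\mathbf p}(\beta)q^{-m/2}\langle S,\beta T\rangle$ the product of $q^{E(\mathbf t)}$ with its $m$ entries in the last column.

By condition 1, the inequality $t_{j,i-1}>t_{j,i}$ can hold only when $t_{j,i}$ is a crossing. The last row therefore kills every array except those with

$$t_{j,0}\le t_{j,1}\le\dots\le t_{j,N+1}\quad\text{for all }j.$$

**The surviving arrays are the states of $D$.** For such an array, the points $\beta(t_{j,i})$ appear in order of colour on every under arc and every over arc. On each arc, give the label $a$ to the piece between the points of colours $a$ and $a+1$, ignoring pieces of length zero.

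The labels agree on the two sides of each puncture, and they do not change at an unoccupied crossing. At a crossing occupied by the colours $a+1,\dots,b$, the over strand changes from $a$ to $b$. The under strand, being traversed backwards, changes from $b$ to $a$. So we have a state.

Conversely, in any state the labels weakly increase along each arc from its end of colour $0$ to its end of colour $N+1$. Put the point of colour $i$ where the label first becomes at least $i$, or at the far end if it never does. The over arcs and the under arcs give the same set of points, and this inverts the construction.

A switch with labels $a<b$ uses the second row of the table once and the third row $b-a-1$ times. Therefore

$$\rho_{\mathbf p}(\beta)\,q^{-m/2}\langle S,\beta T\rangle=\sum_{\text{states}}q^{E(\mathbf t)}\prod_{\text{switches}}\big(q^{-\varepsilon/2}-q^{\varepsilon/2}\big)\,q^{-\varepsilon(b-a-1)/4}.\tag{4}$$

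### Step 3. The exponent of a state

Fix a state $s$ with array $\mathbf t$. Extend $\omega$ bilinearly, and $\theta$ linearly, to formal sums of sites. Put

$$Y_c=\sum_j[t_{j,c}],\qquad d_a=Y_{a+1}-Y_a,\qquad d=Y_{N+1}-Y_0.$$

Passing from unordered to ordered pairs gives

$$E(\mathbf t)=\tfrac12\sum_{c,c'}\kappa(c,c')\,\omega(Y_c,Y_{c'})-\tfrac12\sum_c\kappa(c,c)\,\theta(Y_c).$$

Apply (2) to the first sum. For the second, comparing coefficients shows that $\frac12\sum_c\kappa(c,c)Y_c=\sum_a(a-\frac N2)d_a$. Hence

$$E(\mathbf t)=\frac{N+1}2\,\omega(d,d)-\frac12\sum_a\omega(d_a,d_a)-\sum_a\big(a-\tfrac N2\big)\,\theta(d_a).\tag{5}$$

**Lemma.** *With sums over the corners of $D_a$,*

$$-\theta(d_a)=\operatorname{rot}D_a-\sum\Big(\pm\frac\varepsilon4\Big),\qquad\omega(d_a,d_a)=w(D_a)+\sum\frac\varepsilon4.$$

*The sign $\pm$ is $+$ when $a$ is the smaller label at the switch and $-$ when it is the larger.*

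*Proof.* The over segments of $D_a$ are straight. Its under segments, traversed backwards, turn by $-\theta(d_a)$ in total. At a switch, the smaller label arrives on the over strand and leaves on the under strand, so it turns by $\varepsilon/4$. The larger label turns by $-\varepsilon/4$. This proves the first formula.

For the second, let $J\subset I$ be the union of the nondegenerate intervals $[t_{j,a},t_{j,a+1}]$. Let $O=\bigcup_l[x_l,y_l]$ be the union of the over segments labelled $a$. Then $d_a=\partial J$ and $\beta(d_a)=\partial O$.

Thus $\omega(d_a,d_a)$ is the total change of the continuous function $t\mapsto\omega(t,d_a)$ along $J$. Inside a component of $J$, the real numbers $t-t'$ with $t'\in\partial J$ keep their signs. So we want the total continuous change, as $z=\beta(t)$ runs along $\beta(J)$, of

$$V(z)=\sum_l\arg\frac{z-y_l}{z-x_l}.$$

Take each argument in $(-\frac12,\frac12)$. Then $V$ is the signed angle subtended by $O$ at $z$. It is continuous off $O$ and vanishes on $\mathbb R\setminus O$. On approaching $O$ vertically from above, it tends to $\frac12$ at an interior point and to $\frac14$ at an endpoint. From below, the limits have the opposite sign.

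The continuous change is the sum of the final values of $V$, minus the initial values, minus the jumps. As $t$ increases through a crossing, $\beta(t)$ moves down if $\varepsilon=1$ and up if $\varepsilon=-1$. So the contributions are as follows.

- At a crossing of $D_a$, the function $V$ jumps by $-\varepsilon$, contributing $\varepsilon$.
- At a corner, $V$ has either the final value $\varepsilon/4$ or the initial value $-\varepsilon/4$, contributing $\varepsilon/4$.
- Near an end at a puncture, $\beta(t)$ lies in $\mathbb R\setminus O$, contributing $0$.

This proves the second formula. ∎

Applied to a constant state, the lemma gives $\omega(d,d)=w(D)$. Now substitute the lemma into (5). A switch with labels $a<b$ is a corner of both $D_a$ and $D_b$. It contributes $-\varepsilon/4$ through the middle term and $\varepsilon(b-a)/4$ through the last term. Therefore

$$E(\mathbf t)=g(s)+\sum_{\text{switches}}\frac{\varepsilon(b-a-1)}4.$$

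The right side of (4) is thus $Z(D)$, term by term. This proves Proposition 1. ∎

## 4. Proof of Proposition 2

A reader who accepts the classical vertex model may stop here. We verify it so that no work is hidden in the citation.

The sum $Z$ is invariant under planar isotopy, and a circle has $Z=[N+1]$. It remains to check (1) and the Reidemeister moves. All oriented Reidemeister moves are generated by those of types I and II together with the positive braid relation [Po, Theorem 1.2].

**The skein relation.** Put $v=q^{1/2}$. Consider a box in which the diagram is an upward braid with vertical ends. Each strand of $D_a$ has zero net turning in the box, so the rotation numbers depend only on the labels outside it.

Apart from the overall factor $v^{(N+1)w(D)}$, summing over the labels inside the box amounts to composing one operator for each crossing. On the word of incoming labels, read from left to right, this operator is

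$$R_\varepsilon(ab)=\begin{cases}v^{-\varepsilon}\,aa&\text{if }a=b,\\ ba&\text{if }\varepsilon(a-b)>0,\\ ba+(v^{-\varepsilon}-v^{\varepsilon})\,ab&\text{if }\varepsilon(a-b)<0.\end{cases}$$

Since $R_--R_+=(v-v^{-1})\,\mathrm{Id}$, the sum $Z$ satisfies (1).

**The braid relation.** With $r=v^{-1}-v$, we have $R_+^2=rR_++1$. Let $R_1$ and $R_2$ denote $R_+$ acting on the first two and the last two letters of three-letter words. Put $\Delta=R_1R_2R_1-R_2R_1R_2$. The quadratic relation gives

$$\Delta R_1=(r-R_2)\Delta,\qquad\Delta R_2=(r-R_1)\Delta,$$

so $R_1$ and $R_2$ preserve $\ker\Delta$.

Both triple products send a weakly decreasing word to its reverse, with one factor $v^{-1}$ for each pair of equal letters. Such words therefore lie in $\ker\Delta$. Every word is obtained from one of them by adjacent swaps $ab\mapsto ba$ with $a>b$, that is, by applying $R_1$ and $R_2$. Hence $\Delta=0$.

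**Moves I and II.** Cut a diagram into arcs that are alternately over arcs and under arcs, cutting each component at least twice. Regard the cut points as punctures. A planar isotopy takes the over arcs to $I_1,\dots,I_n$. The under arcs are disjoint, and each joins punctures of different colours, so they are the arcs $\beta(I_j)$ for some $\beta$. After straightening near the sites, the diagram is the bridge diagram of $\beta$.

The left side of Proposition 1 depends only on the mapping class of $\beta$. Hence $Z$ is unchanged by an isotopy of the under arcs that fixes the punctures.

For move II, cut outside the disc of the move, so that the upper strand lies in an over arc and the lower strand in an under arc. The move is then such an isotopy. For move I, put exactly one cut point in the disc of the move, on the small loop. The move then unwinds the under arc around that puncture, which is again such an isotopy.

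So $Z/[N+1]$ is a link invariant that satisfies (1) and equals $1$ on the unknot. It is therefore $P$. This proves Proposition 2 and the theorem. ∎
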